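# A maximum-principle proof of existence and uniqueness for asymptotically flat toric gravitational instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunduri and Lucietti showed that every admissible rod structure is realised by a unique asymptotically flat toric gravitational instanton, smooth away from the axes. We give a short proof that uses only linear scalar elliptic theory and Schauder's fixed point theorem. It needs no model map, no tension estimate and no existence theorem for harmonic maps. We solve Dirichlet problems on rectangles and control the limit by three applications of the maximum principle. We also prove the decay rates and the regularity along the rods that the original paper left open.

## 1. Introduction

### 1.1 The theorem

Fix $\beta>0$ and $\Omega\in\mathbb R$. Let $T=\mathbb R^2/\Lambda$, with coordinates $(\tau,\phi)$, where $\Lambda$ is generated by $(\beta,\beta\Omega)$ and $(0,2\pi)$. Let $\mathbb H=\{(\rho,z):\rho>0\}$ and $r=\sqrt{\rho^2+z^2}$. We regard functions on $\mathbb H$ as axisymmetric functions on $\mathbb R^3\setminus\Gamma$, where $\Gamma$ is the $z$-axis. Unless stated otherwise, $\nabla$, $\operatorname{div}$ and $\Delta$ are those of $\mathbb R^3$.

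A *rod structure* consists of *corners* $z_1<\dots<z_N$, which cut $\Gamma$ into open *rods* $I_1,\dots,I_{N+1}$, and of vectors $v_A$ with $2\pi v_A$ primitive in $\Lambda$ and $v_1=v_{N+1}=\partial_\phi$. It is *admissible* if each pair $2\pi v_A,2\pi v_{A+1}$ is a basis of $\Lambda$. It then defines a smooth simply connected 4-manifold $M$: in $\overline{\mathbb H}\times T$, collapse the circle generated by $v_A$ over $I_A$, and the whole torus over each corner [HY].

A *toric gravitational instanton* is a complete simply connected Ricci-flat 4-manifold with an effective isometric torus action that has a fixed point and no nontrivial finite stabilisers. The rod structure of an asymptotically flat one is defined through its Weyl coordinates. These identify the orbit space with $\overline{\mathbb H}$ and put the metric in the form
$$\mathbf g=G+e^{2\nu}(d\rho^2+dz^2),\qquad \det G=\rho^2, \tag{1}$$
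where $G(\rho,z)$ is the Gram matrix of $\partial_\tau,\partial_\phi$. The metric (1) is Ricci-flat if and only if
$$\operatorname{div}(G^{-1}\nabla G)=0 \tag{2}$$
and, with $J=G^{-1}dG$,
$$\nu_\rho=-\frac1{2\rho}+\frac\rho8\operatorname{tr}(J_\rho^2-J_z^2),\qquad \nu_z=\frac\rho4\operatorname{tr}(J_\rho J_z). \tag{3}$$
Given (2), the system (3) is integrable and determines $\nu$ up to a constant. This reduction is classical, and the statement of the theorem presupposes it. See [W1, HY], and [LS, §2], [ADN, §§2–3] for Riemannian signature.

By a *solution* we mean a smooth positive definite symmetric $G$ satisfying (2) and $\det G=\rho^2$.

Put $V=G_{\tau\tau}$ and $\omega=G_{\tau\phi}/V$. As in [KL], the metric is *asymptotically flat* (AF) if
$$V-1,\ \omega,\ \nu=O_2(r^{-1}).$$
Here $f=O_m(r^{-k})$ means that the Cartesian derivatives of order $j\le m$ are $O(r^{-k-j})$.

We impose the rod structure in a weak form:

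**(R)** $G$ is bounded on bounded sets, and $G(v_A,v_A)=O(\rho^2)$ near each point of $I_A$.

Every instanton with the given rod structure satisfies (R), with or without conical singularities. Indeed, near the surface fixed by $v_A$, a second generator is nonzero and becomes orthogonal to $v_A$, so $\rho$ is comparable to $|v_A|$. Every $G$ at bounded distance from the model map of [KL] also satisfies (R).

> **Theorem.** For every $\beta,\Omega$ and every admissible rod structure, there is exactly one smooth AF Ricci-flat metric (1) on $\mathbb H\times T$ that satisfies (R). It has the following properties.
>
> (a) $V-1,\ \omega,\ \nu=O_m(r^{-1})$ for every $m$.
>
> (b) $G$ extends continuously to $\Gamma$. It has kernel $\mathbb Rv_A$ on $I_A$ and vanishes at the corners.
>
> (c) On $M$, the metric is smooth across the two infinite rods and has at worst a conical singularity of constant angle along each finite rod. It is locally uniformly equivalent to a smooth metric, and it is complete.

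This contains Theorems 1.1 (uniqueness) and 1.2 (existence) of [KL]. As there, the cone angles on the finite rods need not equal $2\pi$.

### 1.2 Previous proofs

Kunduri and Lucietti [KL] view $G/\rho$ as a harmonic map into the hyperbolic plane. They glue an approximate solution, the model map, over $2N+3$ regions along the axis, and they estimate its tension. They then invoke Weinstein's existence theorem for harmonic maps with prescribed singularities [W3], and recover the rod structure from a bound on the distance to the model. They leave the decay rates and the regularity at the axis unproved.

Li and Sun [LS, Theorem 4.24] treat more general rod structures and ends with the same harmonic map theory, and they analyse the regularity. Kunduri and Lucietti [KL2] construct model maps for ALE and ALF ends.

A second route to existence is contained in the work of Andersson, Dahl and Nilsson [ADN]. They express Belinski–Zakharov solitons through Hankel determinants and analyse them on the rods, at the corners and at infinity. They then show that the map from soliton data to rod directions is proper and has degree $\pm1$. This gives explicit formulae, which we do not obtain, by a much longer argument. Dunajski, Mason and Tod [DMT] give a related twistor description.

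### 1.3 What is new

The contribution is the proof. Its core is the following statement, in which asymptotic flatness is weakened to

**(F)** $G_{\tau\tau}\to1$ and $\rho^{-2}G_{\phi\phi}\to1$ as $r\to\infty$.

> **Proposition.** For every rod structure, exactly one solution on $\mathbb H$ satisfies (R) and (F).

Two observations make the proof short.

1. **Upper bounds suffice.** For each constant vector $v$, the function $\log G(v,v)$ is subharmonic, so it can be bounded above by an explicit Newtonian potential. The identity $\det G=\rho^2$ then supplies the lower bounds. We need only boundary values, and never an approximate solution. The corners play no part in the construction.
2. **In projective coordinates, (2) is a pair of divergence-form equations with one common scalar coefficient.** Linear theory then gives both solvability on rectangles and compactness.

Sections 2–4 prove the Proposition. They replace the model map, Weinstein's theorem, and the asymptotic expansion used for uniqueness in [KL]. Section 5 proves (a)–(c), which for the most part go beyond what is proved there.

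Several ingredients are borrowed. Lemma 1 is a form of Mazur's identity [M], and uniqueness by subharmonicity is due to Mazur and Weinstein. The functions $\log(G(v,v)/\rho)$ are Busemann functions; these, and exhaustion arguments, are used in [W2, W3]. Rod potentials go back to Weyl. The substitution behind Lemma 2 is the analogue of Diesselhorst's substitution in the thermistor problem [C]. Results like Lemma 4 go back to [W1, LT], and the passage to a higher dimension in its proof is a familiar device for axisymmetric equations.

### 1.4 Tools

We use the following textbook facts [GT] about $\operatorname{div}(\sigma\nabla f)=0$ in a bounded Euclidean domain, where $\sigma$ is measurable and lies between two positive constants.

- The Dirichlet problem has a unique $H^1$ solution, and it obeys the maximum principle (Theorems 8.1, 8.3).
- Interior $C^\alpha$ norms of $f$ are bounded by a multiple of $\|f\|_{L^2}$. On a rectangle with Lipschitz data, $f$ is continuous up to the boundary (De Giorgi–Nash; Theorems 8.24, 8.29).
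- If $\sigma\in C^{m,\alpha}$, then interior $C^{m+1,\alpha}$ norms of $f$ are bounded by a multiple of $\sup|f|$ (Schauder estimates; Chapter 6 and §8.11).

We also use the interior estimates for Poisson's equation and Schauder's fixed point theorem (Corollary 11.2). The latter says that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.

## 2. Two lemmas

**Lemma 1.** *Let $G,\tilde G$ be solutions and let $v\neq0$ be a constant vector. Then $\log\operatorname{tr}(\tilde G^{-1}G)$ and $\log G(v,v)$ are subharmonic.*

*Proof.* Equation (2) says that $\Delta G=\sum_iG_iG^{-1}G_i$, where $G_i=\partial_iG$. Let $P$ be any positive definite symmetric matrix function satisfying (2), and put
$$f=\operatorname{tr}(PG),\qquad X=P^{1/2}G^{1/2},\qquad Y_i=P^{-1/2}P_iG^{1/2}+P^{1/2}G_iG^{-1/2}.$$
In the Hilbert–Schmidt inner product, $f=|X|^2$ and $\partial_if=\langle X,Y_i\rangle$. Also
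$$\Delta f=\sum_i\operatorname{tr}\big(P_iP^{-1}P_iG+2P_iG_i+PG_iG^{-1}G_i\big)=\sum_i|Y_i|^2 .$$
By Cauchy–Schwarz, $|\nabla f|^2\le f\Delta f$. That is, $\Delta\log f\ge0$.

For the first claim take $P=\tilde G^{-1}$, which satisfies (2) because $P^{-1}\nabla P=-(\tilde G^{-1}\nabla\tilde G)^{\mathsf T}$. For the second take $P=vv^{\mathsf T}+\varepsilon I$ and let $\varepsilon\to0$. ∎

The positive definite matrices of determinant $\rho^2$ are parametrised by
$$G=\frac{\rho}{\sqrt{p-w^2}}\begin{pmatrix}p&-w\\-w&1\end{pmatrix},\qquad (w,p)\in\mathcal P=\{p>w^2\}.$$
The set $\mathcal P$ is convex. Direct calculation gives
$$G^{-1}dG=\frac{d\rho}{\rho}\,I+\frac1{p-w^2}\begin{pmatrix}\frac12dp&-dw\\ w\,dp-p\,dw&-\frac12dp\end{pmatrix}.$$
Since $\Delta\log\rho=0$, equation (2) is equivalent to
$$\operatorname{div}\frac{\nabla w}{p-w^2}=0,\qquad \operatorname{div}\frac{\nabla p}{p-w^2}=0. \tag{4}$$
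The equation for the lower left entry follows from these two.

**Lemma 2.** *Let $Q$ be an open rectangle with $\overline Q\subset\mathbb H$.*

*(i) Every Lipschitz map $\partial Q\to\mathcal P$ extends to a solution of (4) that is continuous on $\overline Q$ and smooth in $Q$.*

*(ii) Solutions of (4) with values in a fixed compact subset of $\mathcal P$ satisfy uniform interior bounds on all derivatives.*

*Proof.* Let $K\subset\mathcal P$ be the convex hull of the boundary values. It is compact. Let $\mathcal X\subset L^2(Q;\mathbb R^2)$ be the closed convex set of maps with values in $K$. For $k=(w,p)\in\mathcal X$, the function $\sigma_k=\rho/(p-w^2)$ lies between two positive constants independent of $k$. Let $\mathcal Tk$ be the $\mathbb R^2$-valued solution of the linear equation
$$\partial_\rho(\sigma_k\,\partial_\rho f)+\partial_z(\sigma_k\,\partial_z f)=0$$
with the given boundary values.

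The maximum principle, applied to linear combinations of the two components, gives $\mathcal Tk\in\mathcal X$. The image of $\mathcal T$ is bounded in $H^1$, hence precompact in $L^2$. If $k_j\to k$ in $L^2$, then $\sigma_{k_j}\to\sigma_k$ in $L^2$, so every weak $H^1$ limit point of $\mathcal Tk_j$ equals $\mathcal Tk$. Thus $\mathcal T$ is continuous, and it has a fixed point $k$.

By De Giorgi–Nash, $k$ is continuous on $\overline Q$ and Hölder continuous inside. If $k$ is locally $C^{m,\alpha}$, then so is $\sigma_k$, and hence $k$ is locally $C^{m+1,\alpha}$. This proves (i). The same chain of interior estimates proves (ii). ∎

## 3. Existence

For a finite union $S$ of bounded intervals, let
$$U_S(\rho,z)=\int_S\frac{d\xi}{\sqrt{\rho^2+(z-\xi)^2}} .$$
This function is nonnegative, harmonic off $\overline S$, and $O(r^{-1})$ at infinity. It increases with $S$, and it equals $2\operatorname{arsinh}(L/\rho)$ when $S=[z-L,z+L]$. Consequently
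$$\rho^2e^{U_S}\text{ is bounded on bounded sets},\qquad e^{-U_S}=O(\rho^2)\text{ near interior points of }S. \tag{5}$$

Let $E$ be the union of the rods whose vector is not parallel to $\partial_\phi$. It is bounded. Put $U=U_E$. On a rod $I_A\subset E$, the vector $v_A$ is parallel to $\partial_\tau+a_A\partial_\phi$ for some real number $a_A$. Let $a(z)$ be the step function equal to $a_A$ on each such rod and to $0$ off $E$.

For large $n$, Lemma 2 gives a solution $G^n$ on $Q_n=(1/n,n)\times(-n,n)$ with boundary values
$$e^{-U}d\tau^2+\rho^2e^{U}(d\phi-w_n\,d\tau)^2 .$$
Here $w_n$ is the average of $a$ over $[z-1/n,\,z+1/n]$ on the side $\rho=1/n$, and $w_n=0$ on the other three sides.

We now apply Lemma 1 and the maximum principle three times. All constants are independent of $n$.

**First bound.** On $\partial Q_n$, the function $\log G^n_{\phi\phi}$ equals the harmonic function $2\log\rho+U$. Hence
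$$G^n_{\phi\phi}\le\rho^2e^{U}\quad\text{on }Q_n. \tag{6}$$

**Second bound.** On $\partial Q_n$ we have $G^n_{\tau\tau}=e^{-U}+\rho^2e^Uw_n^2$. This is at most $1$ outside a fixed ball, and by (5) it is uniformly bounded inside that ball. The function $(1+r^2)^{-1/2}$ is superharmonic, so
$$\log G^n_{\tau\tau}\le C(1+r^2)^{-1/2}\quad\text{on }Q_n. \tag{7}$$
Since $G^n$ is positive definite, (5)–(7) bound all its entries on bounded sets.

**Third bound.** Let $z_*\in I_A\subset E$ and $v=\partial_\tau+a_A\partial_\phi$. Choose $\delta>0$ with $[z_*-3\delta,z_*+3\delta]\subset I_A$. Let $S=[z_*-\delta,z_*+\delta]$, and let $B$ be the ball of radius $2\delta$ about $z_*$. For large $n$, the boundary of $B\cap Q_n$ has two parts.

- On the part in $\partial B$, we have $G^n(v,v)\le C$ and $U_S\le2$.
- On the part in $\{\rho=1/n\}$, we have $w_n=a_A$, so $G^n(v,v)=e^{-U}\le e^{-U_S}$.

The function $\log G^n(v,v)+U_S$ is subharmonic, so
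$$G^n(v,v)\le Ce^{-U_S}\quad\text{on }B\cap Q_n. \tag{8}$$

**The limit.** Over a compact subset of $\mathbb H$, the matrices $G^n$ are bounded and have determinant $\rho^2$. So the corresponding pairs $(w,p)$ stay in a compact subset of $\mathcal P$. By Lemma 2(ii), a subsequence converges locally smoothly to a solution $G$ on $\mathbb H$, and $G$ satisfies (6)–(8).

Condition (R) follows from (8) and (5) on the rods in $E$. It follows from (6) on the other rods, where $U$ is locally bounded.

For large $r$, both $G_{\tau\tau}$ and $\rho^{-2}G_{\phi\phi}$ are at most $1+C/r$. Their product is at least $\rho^{-2}\det G=1$. Therefore
$$G_{\tau\tau}=1+O(r^{-1}),\qquad \rho^{-2}G_{\phi\phi}=1+O(r^{-1}). \tag{9}$$
This gives (F) and proves existence in the Proposition. ∎

## 4. Uniqueness

**Lemma 3.** *Let $B\subset\mathbb R^3$ be a ball centred on $\Gamma$, and let $f$ be smooth and subharmonic on $\overline B\setminus\Gamma$. Suppose that $f\le C\log(1/\rho)$ near each corner in $\overline B$, and that $f$ is bounded above near every other point of $\Gamma\cap\overline B$. Then $f\le\sup_{\partial B\setminus\Gamma}f$.*

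*Proof.* Put $\mu(\xi)=\sum_A|\xi-z_A|^{-1/2}$ and
$$b=\int_{\mathbb R}\frac{\mu(\xi)\,d\xi}{\sqrt{\rho^2+(z-\xi)^2}} .$$
Off $\Gamma$, the function $b$ is finite, positive and harmonic. If $\mu\ge c$ on an interval $S$, then (5) gives $b\ge cU_S\ge 2c\log(1/\rho)-O(1)$ near interior points of $S$. We can take $c>0$ near every point of $\Gamma$, and $c$ arbitrarily large near a corner.

So for every $\varepsilon>0$, the function $f-\varepsilon b$ tends to $-\infty$ at $\Gamma\cap\overline B$. Apply the maximum principle to it and let $\varepsilon\to0$. ∎

Let $G,\tilde G$ be solutions satisfying (R) and (F), and put
$$f=\log\big(\tfrac12\operatorname{tr}(\tilde G^{-1}G)\big).$$
This is subharmonic by Lemma 1. The eigenvalues of $\tilde G^{-1}G$ are positive with product $1$. So $f\ge0$, with equality only where $G=\tilde G$.

In any basis of determinant $1$,
$$\operatorname{tr}(\tilde G^{-1}G)=\frac{G_{11}\tilde G_{22}+G_{22}\tilde G_{11}-2G_{12}\tilde G_{12}}{\rho^2}\le\frac{2(G_{11}\tilde G_{22}+G_{22}\tilde G_{11})}{\rho^2}.$$
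By (R), this is $O(\rho^{-2})$ near the corners. Taking $v_A$ as the second basis vector shows that it is bounded near each point of $I_A$. Thus Lemma 3 applies to $f$.

In the frame $(\partial_\tau,\rho^{-1}\partial_\phi)$, both $G$ and $\tilde G$ have determinant $1$. By (F), their diagonal entries tend to $1$ at infinity. So both tend to the identity, and $f\to0$. Lemma 3 on large balls gives $f\le0$, and hence $G=\tilde G$. This completes the proof of the Proposition. ∎

**Uniqueness in the Theorem.** Consider an AF metric satisfying (R). Then $\omega$ vanishes on the infinite rods, and $\nabla\omega=O(r^{-2})$. Integrating along a meridian from the nearer pole gives $\omega/\rho=O(r^{-2})$. Hence
$$\rho^{-2}G_{\phi\phi}=V^{-1}+V\omega^2/\rho^2\to1,$$
and (F) holds. The Proposition now determines $G$. Then (3) and $\nu\to0$ determine $\nu$. ∎

## 5. Decay and behaviour at the axis

It remains to prove (a)–(c) for the solution of Section 3. Write $p-w^2=e^{2u}/\rho^2$ and $\gamma=2\nu+u$. Then
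$$\mathbf g=e^{u}d\tau^2+e^{-u}\big[\rho^2(d\phi-w\,d\tau)^2+e^{\gamma}(d\rho^2+dz^2)\big]. \tag{10}$$
Equations (4) and (3) become
$$\operatorname{div}(\rho^2e^{-2u}\nabla w)=0,\qquad \Delta u=-\rho^2e^{-2u}|\nabla w|^2, \tag{11}$$
$$d\gamma=\tfrac12\big[u_\rho^2-u_z^2+\rho^2e^{-2u}(w_\rho^2-w_z^2)\big]\rho\,d\rho+\rho\big[u_\rho u_z+\rho^2e^{-2u}w_\rho w_z\big]dz. \tag{12}$$
The system (11), and bounds on $u$ and $\rho w$, are preserved by translation in $z$ and by the scaling $(u,w)\mapsto(u(\lambda x),\lambda w(\lambda x))$.

**Lemma 4.** *Let $D'\Subset D$ be bounded axisymmetric open sets in $\mathbb R^3$. Let $(u,w)$ be an axisymmetric solution of (11) in $D\setminus\Gamma$, with $\varepsilon=\sup|u|\le L$ and $\delta=\sup\rho|w|\le L$. Then $u$ and $w$ extend smoothly to $D$, and*
$$\|w\|_{C^m(D')}\le C\delta,\qquad \|u\|_{C^m(D')}\le C(\varepsilon+\delta^2),\qquad C=C(m,L,D,D').$$

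*Proof.* All estimates are interior, and we shrink the domain at each step.

*Step 1: $|w|\le C\delta$.* Regard $w$ as a function on $\mathbb R^4\times\mathbb R$, with $\rho$ the radius in $\mathbb R^4$. Its equation becomes $\operatorname{div}_{\mathbb R^5}(e^{-2u}\nabla w)=0$, and $\|w\|_{L^2}\le C\delta$.

Choose cutoffs $\eta_j(\rho)$ equal to $0$ for $\rho\le1/j$ and to $1$ for $\rho\ge2/j$, with $|\nabla\eta_j|\le2j$. The volume element is a multiple of $\rho^3d\rho\,dz$, so
$$\|w\nabla\eta_j\|_{L^2}\le C\delta,\qquad \|\nabla\eta_j\|_{L^2}\to0.$$
For $\eta$ compactly supported off the axis, testing with $\eta^2w$ gives $\|\eta\nabla w\|_{L^2}\le C\|w\nabla\eta\|_{L^2}$. Hence $\eta_jw$ is bounded in $H^1_{\rm loc}$, and $w\in H^1_{\rm loc}$. Testing with $\eta_j\varphi$, for $\varphi\in C_c^\infty$, shows that the equation holds weakly across the axis. De Giorgi–Nash now gives $|w|\le C\delta$.

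*Step 2: $\rho|\nabla w|\le C\delta$.* Translate and scale a given point off the axis to $(\rho,z)=(1,0)$. On a square of fixed size about this point, the rescaled pair $(w,p)$ lies in a fixed compact subset of $\mathcal P$. By Lemma 2(ii), the coefficient of the linear equation for $w$ has bounded derivatives on a smaller square. So the gradient of the rescaled $w$ at the centre is at most $C$ times its supremum on the square. Scale back and use Step 1.

*Step 3: bootstrap in $\mathbb R^3$.* Put $\zeta=x_1+ix_2$ and $q=\bar\zeta w$. Then $|q|+|\nabla q|\le C\delta$. Off $\Gamma$, the system (11) takes Yang's form, which has no singular coefficients:
$$\Delta u=-e^{-2u}\big(4|q_\zeta|^2+|q_z|^2\big),\qquad \Delta q=8u_{\bar\zeta}\,q_\zeta+2u_zq_z .$$
A bounded solution of Poisson's equation off $\Gamma$ with bounded right side is also a solution across $\Gamma$. To see this, subtract a Newtonian potential and use that a line is removable for bounded harmonic functions.

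The first equation therefore gives $\|u\|_{C^{1,\alpha}}\le C(\varepsilon+\delta^2)$. The second then gives $\|q\|_{C^{1,\alpha}}\le C\delta$. By Schauder estimates and induction, the same bounds hold in every $C^{m,\alpha}$.

Finally, $q_{\bar\zeta}=(2\rho)^{-1}\partial_\rho(\rho^2w)$. So near the axis $w=2\int_0^1 \xi\,q_{\bar\zeta}(\xi\zeta,z)\,d\xi$, which gives the claim for $w$. ∎

We shall use that a smooth axisymmetric function is a smooth function of $(\rho^2,z)$ [Wh]. Note also that $u_\rho^2$, $w_\rho^2$, $\rho u_\rho$, $\rho w_\rho$ and $\rho\,d\rho$ are polynomial in the Cartesian coordinates and derivatives. So wherever $u$ and $w$ are smooth, (12) is a smooth 1-form that vanishes on $\Gamma$.

### 5.1 The rods

Near a point of $I_A$, make a linear change of $(\tau,\phi)$ of determinant $1$ so that $v_A=\partial_\phi$. This preserves (1)–(3). By (R), both
$$e^{-u}=\rho^{-2}G_{\phi\phi}\qquad\text{and}\qquad e^u+\rho^2e^{-u}w^2=G_{\tau\tau} \tag{13}$$
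are bounded. Hence $u$ and $\rho w$ are bounded.

By Lemma 4 and (12), the functions $u,w,\gamma$ are smooth across $I_A$, and $\gamma$ equals a constant $\gamma_A$ on $I_A$. By (10), $G$ has kernel $\mathbb Rv_A$ on $I_A$, and the metric has cone angle $2\pi e^{-\gamma_A/2}$ there. If $\gamma_A=0$, then $(e^\gamma-1)/\rho^2$ is smooth, so (10) is smooth in the coordinates $(\rho e^{i\phi},z,\tau)$.

### 5.2 Infinity

Return to the original coordinates. By (9) and (13), $u=O(r^{-1})$ and $\rho w=O(r^{-1/2})$. Apply Lemma 4 to the shells $R/2<r<4R$, scaled to unit size. For every $m$, this gives
$$u=O_m(r^{-1}),\qquad w=O_m(r^{-3/2}).$$

In $\mathbb R^5$, the function $w$ is annihilated by $\mathcal L=\Delta_{\mathbb R^5}-2\nabla u\cdot\nabla$. For large $r$, the function $\psi=r^{-3}-r^{-7/2}$ is positive and satisfies
$$\mathcal L\psi=-\tfrac74r^{-11/2}+O(r^{-6})<0.$$
Since $w\to0$, the maximum principle gives $|w|\le C\psi$. A second use of Lemma 4 gives $w=O_m(r^{-3})$.

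By (12), $d\gamma=O_m(r^{-3})$. So $\gamma$ has a limit at infinity, and we choose the constant in $\nu$ to make this limit zero. Then $\gamma=O_m(r^{-2})$. In particular $\gamma_1=\gamma_{N+1}=0$, so the metric is smooth across both infinite rods. The formulae
$$V=e^u+\rho^2e^{-u}w^2,\qquad \omega=-\rho^2e^{-u}w/V,\qquad \nu=\tfrac12(\gamma-u)$$
now give (a). Thus the metric is AF.

### 5.3 The corners

Translate a corner to the origin. Let $v_+$ and $v_-$ be the rod vectors above and below it, with dual angles $\phi_+$ and $\phi_-$. Put $s=\sqrt{r+z}$ and $t=\sqrt{r-z}$, so that
$$st=\rho,\qquad d\rho^2+dz^2=2r(ds^2+dt^2).$$
By admissibility, $(se^{i\phi_-},te^{i\phi_+})$ is a chart of $M$.

The functions $\log s$ and $\log t$ are harmonic off $\Gamma$. By Lemma 1 and (R), we may apply Lemma 3 on a small ball to $\log\big(G(v_+,v_+)/t^2\big)$ and to $\log\big(G(v_-,v_-)/s^2\big)$. Both are therefore bounded above. In the frame $(v_-/s,\,v_+/t)$, the matrix of $G$ thus has bounded diagonal and constant positive determinant. Hence
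$$G\asymp s^2d\phi_-^2+t^2d\phi_+^2, \tag{14}$$
where $\asymp$ denotes two-sided bounds with positive constants. In particular $G\to0$ at the corner, which completes (b).

For small $\lambda$, the solutions $\lambda^{-1}G(\lambda x)$ satisfy (14) uniformly, and $\nu(\lambda x)$ solves (3) for them. Apply Lemma 4 to these solutions on the two sets $\{\frac12<r<2,\ \pm z>-r/2\}$, in coordinates adapted to $v_\pm$ as in §5.1. Together with (12), this gives $|\nabla\nu|\le C/r$ near the corner.

On the upper rod, $\gamma$ is constant and $e^{2\nu}=e^{\gamma}\lim_{\rho\to0}\rho^{-2}G(v_+,v_+)\asymp1/r$. Integrating along meridians gives $e^{2\nu}\asymp1/r$ in a full neighbourhood of the corner. Therefore
$$\mathbf g\asymp ds^2+s^2d\phi_-^2+dt^2+t^2d\phi_+^2,$$
which is the Euclidean metric of the chart.

So $\mathbf g$ is locally uniformly equivalent to a smooth metric on $M$. By §5.2, it is uniformly equivalent to the flat metric on the end. Hence it is complete. This proves (c) and finishes the proof of the Theorem. ∎
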